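\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[vmargin=3.2cm,hmargin=3.2cm]{geometry}
\numberwithin{equation}{subsection}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Int}{\mathrm{int}\,}
\newcommand{\hoMod}{\mathbb{L}\mathrm{Mod}}
\newcommand{\Hand}{\mathcal{H}\mathit{bdy}}
\newcommand{\Gconn}{\mathscr{G}\!\mathit{r}_{\mathit{conn}}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sm}{\smallsetminus}

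\title[Handlebodies and maps to a tree]{Handlebodies, the framed little
  2-discs operad, and maps to a tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Giansiracusa proved that, apart from the component of the unmarked
  solid torus, the modular operad of 3-dimensional handlebodies is the
  derived modular envelope of the framed little 2-discs operad.  We
  give a short proof.  The homotopy fibre of the gluing map is a space
  of systems of parametrised curves on the boundary of a handlebody.
  Two open covers, indexed by the same poset, show that it is
  equivalent to a convex space of maps to a tree.  The argument does
  not use the disc complex, involves no induction, and needs no
  separate treatment of bivalent vertices.
\end{abstract}
\maketitle

\section{Introduction}

This paper gives a short explanation of why the classifying spaces of
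handlebody groups can be assembled from those of 3-balls by a homotopy
colimit over graphs.

The statement belongs to the theory of cyclic and modular operads of
Getzler and Kapranov \cite{GK-cyclic,GK-modular}.  Operations in a
cyclic operad are composed along trees, and those in a modular operad
along arbitrary connected graphs.  Each cyclic operad $\mathcal{O}$ of
spaces generates a modular operad $\hoMod_!\mathcal{O}$, its
\emph{derived modular envelope} \cite{Costello,Gia}.

Handlebodies with parametrised discs on their boundaries can be glued
along these discs, so the classifying spaces of their mapping class
groups form a modular operad $\Hand$.  Its genus zero part $\Hand_0$
is a cyclic model for the framed little 2-discs operad.  We prove the
following result, which is Theorem A of Giansiracusa \cite{Gia}.

\begin{thmA}\label{main}
  Gluing defines a map of modular operads
  \[
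  \Theta\colon \hoMod_!\Hand_0 \longrightarrow \Hand .
  \]
  It is bijective on $\pi_0$, and it is a homotopy equivalence over
  every component other than that of the solid torus without marked
  discs.
\end{thmA}

The proof runs as follows.  Call a system of disjoint parametrised
curves on the boundary of a handlebody $K$ \emph{complete} if no curve
is trivial and each complementary piece is null-homotopic in $K$.
These systems form a topological poset $\sC$.  An orbit--stabiliser
argument identifies $B\sC$ with the homotopy fibre of $\Theta$ over
$K$, so the point is to prove the next statement.

\begin{thmA}\label{contractible}
  The space $B\sC$ is contractible.
\end{thmA}

Choose a homotopy equivalence from $K$ to a rose, and consider the
maps from the boundary surface to the rose in the resulting homotopy
class.  On covering spaces they become equivariant maps to a tree, and
these form a convex space $X$.  A point of $X$ determines a closed
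subset of the surface, namely the preimage of the midpoints of the
petals.  A point of $\sC$ also determines one, namely the union of its
curves.  In both cases there are complete systems that miss the subset
but lie arbitrarily close to it, and this forces the poset of all
complete systems missing it to be contractible.  It follows that $X$
and $B\sC$ are both equivalent to the classifying space of one discrete
poset.

\subsection{Relation to earlier work}
The proof in \cite{Gia} has four main steps.  It extends McCullough's
theorem on the contractibility of the disc complex \cite{McC} to
handlebodies with marked discs.  It passes to systems that cut $K$
into balls by an induction with Quillen's Theorem A.  It describes the
kernel of a gluing homomorphism in terms of Dehn twists.  Finally it
cancels this kernel against the bivalent vertices, using a reduction
functor on graphs and an iterated bar construction.  Another approach
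to the first two steps, by dismantlability, is given in \cite{HOP}.
The work of M\"uller and Woike \cite{MW} and of Hainaut and Petersen
\cite{HP} takes Theorem \ref{main} as an input.

None of the four steps is used here.  Convexity replaces the first
two.  The last two disappear because the twists are carried by the
parametrisations of the curves, and the one cone argument that we need
(Lemma \ref{cone}) is indifferent to such decorations.  We quote only
a general theorem on open covers and three classical facts about
diffeomorphisms, all stated in section \ref{prelim}.

Several ideas are borrowed.  Pulling back midpoints under a map to a
graph is a method of Stallings \cite{Stallings}.  Equivariant maps to
trees underlie Skora's method for contracting deformation spaces; see
\cite{Clay,GL}.  The comparison of a space of disjoint submanifolds
with its discrete version appears in work of Galatius and
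Randal-Williams \cite{GRW}.  Spaces of sphere systems with parallel
copies allowed are used by Nariman \cite{Nariman}, Boyd and Bregman
\cite{BB}, and Boyd, Bregman and Steinebrunner \cite{BBS1}.  The
closest precedent for Lemma \ref{dual} is the passage from sphere
systems to a homotopy colimit over graphs in \cite[section 3.3]{BBS2}.
Our contribution is the proof of Theorem \ref{contractible} by two
covers, and the resulting direct route to Theorem \ref{main}.

\section{Graphs, operads and homotopy colimits}\label{prelim}

The definitions of the operads are those of \cite{Gia}.  As there, we
treat gluing as strictly associative and suppress the choices of
collars needed to make it smooth.

\subsection{Graphs}
Let $P$ be a finite set.  An object of $\Gconn(P)$ is a finite
connected graph with legs labelled by $P$, in which every vertex has
valence at least 2.  We regard a leg as an unpaired half-edge.  A
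morphism $\tau\to\tau'$ is the contraction of a forest of internal
edges followed by an isomorphism preserving the labels.  It is
determined by the injection that it induces from the half-edges of
$\tau'$ to those of $\tau$.  (In \cite{Gia} an isolated vertex is
allowed too, but $\Hand_0$ assigns it the empty space.)

\subsection{The handlebody operad and the gluing map}
Let $\sH(P)$ be the following groupoid.  An object is an oriented
handlebody $K$ of genus $g$, where $2g+|P|\geq 2$, with disjoint
oriented embeddings $D^2\to\partial K$ indexed by $P$.  A morphism is
an isotopy class of orientation-preserving diffeomorphisms respecting
these \textbf{marked discs}.  Write $\Sigma_K$ for $\partial K$ with
the interiors of the marked discs removed.  This surface is neither a
sphere nor a disc.

Gluing marked discs by complex conjugation makes the spaces
$\Hand(P)=B\sH(P)$ into a modular operad.  The subgroupoids $\sH_0(P)$
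of balls give the cyclic operad $\Hand_0$.  For $\tau\in\Gconn(P)$ put
\[
\sH_0(\tau)=\prod_{v}\sH_0(\text{half-edges at }v),
\]
where $v$ runs over the vertices.  This is a connected groupoid, and
it is functorial in $\tau$ by gluing along the contracted edges.  The
\textbf{derived modular envelope} is
\[
\hoMod_!\Hand_0(P)=\hocolim_{\tau\in\Gconn(P)}B\sH_0(\tau),
\]
with compositions given by joining legs.

Gluing along all internal edges gives functors
$\theta=\theta_\tau\colon\sH_0(\tau)\to\sH(P)$.  They are compatible
with the morphisms of $\Gconn(P)$, so they induce a map $\Theta$ from
the homotopy colimit to $\Hand(P)$.  Since gluing is associative,
$\Theta$ is a map of modular operads.

\subsection{Homotopy colimits and open covers}
We work with simplicial sets, replacing a topological space by its
singular complex.  \emph{Equivalence} means weak homotopy equivalence,
which becomes homotopy equivalence on realisations.  The homotopy
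colimit of $i\mapsto Y(i)$ is the diagonal of the bisimplicial set
\[
(p,q)\longmapsto\coprod_{i_0\to\dots\to i_p}Y(i_0)_q .
\]
Recall that a levelwise equivalence of bisimplicial sets induces an
equivalence of diagonals.  We need the following general form of the
Seifert--van Kampen theorem.

\begin{theorem}[{\cite[Theorem A.3.1]{Lurie}}]\label{cover}
  Let $Y$ be a topological space and let $i\mapsto U_i$ be a functor
  from a small category $I$ to the poset of open subsets of $Y$.
  Suppose that for each $y\in Y$ the full subcategory
  $\{i : y\in U_i\}$ has contractible classifying space.  Then
  $\hocolim_I U_i\to Y$ is an equivalence.
\end{theorem}

\subsection{Three facts about diffeomorphisms}
For $L,K\in\sH(P)$, let $\Diff(\partial L,\partial K)$ be the space of
orientation-preserving diffeomorphisms $\partial L\to\partial K$ that
respect the marked discs.  Let $G(L,K)$ be the subspace of those that
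extend to diffeomorphisms $L\to K$.

\begin{enumerate}
\item[(D1)] Unless $K$ is the unmarked solid torus, each component of
  $\Diff(\partial L,\partial K)$ is contractible \cite{EE,ES,Gramain}.
\item[(D2)] If $s\colon V\to\Int\Sigma_L$ is an embedding of a closed
  1-manifold, then $\phi\mapsto\phi s$ is a Serre fibration
  $\Diff(\partial L,\partial K)\to\Emb(V,\Int\Sigma_K)$
  \cite{Palais,Cerf}.
\item[(D3)] Suppose that disjoint properly embedded discs $D_i$ cut
  $L$ into balls.  Then $\phi\in\Diff(\partial L,\partial K)$ lies in
  $G(L,K)$ if and only if each $\phi(\partial D_i)$ is null-homotopic
  in $K$.  Moreover, restriction to the boundary is a bijection
  $\hom_{\sH(P)}(L,K)\to\pi_0G(L,K)$.
\end{enumerate}

The extension criterion in (D3) is the usual consequence of Dehn's
lemma and irreducibility, and the bijection says that the handlebody
group embeds in the mapping class group of the boundary; see
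\cite{Hensel}.  Note that $G(L,K)$ is a union of components of
$\Diff(\partial L,\partial K)$, and is all of it when $L$ is a ball.

\section{Curve systems}

Fix $K\in\sH(P)$ of genus $g$, and write $\Sigma=\Sigma_K$ and
$F=\pi_1K$.  The solid torus is allowed in this section.

\subsection{Complete systems}
A \textbf{curve} is a smooth embedding $S^1\to\Int\Sigma$, taken up to
complex conjugation of $S^1$.  Thus a curve has two parametrisations,
and we assign each to the side of the curve that lies on its right.

\begin{definition}
  A \textbf{system} is a finite set of disjoint curves, none of which
  bounds a disc in $\Sigma$.  Its \textbf{pieces} are the compact
  connected surfaces obtained by cutting $\Sigma$ along it.  It is
  \textbf{complete} if $\pi_1S\to F$ is trivial for every piece $S$.
\end{definition}

Parallel curves and boundary-parallel curves are allowed, and the empty
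system is complete when $g=0$.  We use the same letter for a system
and for the union of its curves.

Completeness is preserved by isotopy, and any system containing a
complete one is complete.  The curves of a complete system are
null-homotopic in $K$.  Its pieces are planar, because the
intersection form vanishes on the kernel of
$H_1(\partial K)\to H_1(K)$.  No piece is a sphere or a disc, so each
has at least two boundary circles.

Let $\sC$ be the poset of complete systems, with an arrow $d\to d'$
when $d\supseteq d'$.  Give it the $C^\infty$ topology, in which the
number of curves is locally constant.  Its nerve $N_\bullet\sC$ is a
simplicial space, and $B\sC$ denotes the diagonal of the bisimplicial
set $\mathrm{Sing}_qN_p\sC$.  Write $\sC^\delta$ for the same poset
with the discrete topology.

Let $\widetilde\Sigma$ be the preimage of $\Sigma$ in the universal
cover of $K$.  A curve of a complete system lifts to closed curves in
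$\widetilde\Sigma$, and $F$ permutes the lifts simply transitively.  A
\textbf{lifted system} $a$ is a complete system $\bar a$ together with
one chosen lift of each curve.  Lifted systems form a discrete poset
$\sL$, again under reverse inclusion.

For an open set $O\subset\Sigma$, we write $\sC(O)$, $\sC^\delta(O)$
and $\sL(O)$ for the subposets in which the curves lie in $O$.

\subsection{Walls}

\begin{definition}
  A compact set $Z\subset\Sigma$ is a \textbf{wall} if every
  neighbourhood of $Z$ contains a complete system disjoint from $Z$.
\end{definition}

A complete system is itself a wall, as one sees by pushing each curve
slightly to one side.

\begin{lemma}\label{cone}
  If $Z$ is a wall, then $\sC(\Sigma\sm Z)$, $\sC^\delta(\Sigma\sm Z)$
  and $\sL(\Sigma\sm Z)$ have contractible classifying spaces.
\end{lemma}
\begin{proof}
  Let $Y$ be a finite subcomplex of one of these classifying spaces.
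  The curves occurring in $Y$ sweep out a compact subset of
  $\Sigma\sm Z$.  Since $Z$ is a wall, some complete system $c$ avoids
  both this subset and $Z$.  In the case of $\sL$, choose lifts for
  its curves.  Then $Y$ lies in the classifying space of the subposet
  of systems $d$ that avoid $Z\cup c$.  The natural transformations
  \[
  d\longleftarrow d\cup c\longrightarrow c
  \]
  make the inclusion of this subposet null-homotopic.  Thus the
  classifying space is nonempty and each finite subcomplex contracts
  in it.
\end{proof}

\subsection{Maps to a tree}
Let $R$ be a rose with vertex $*$ and $g$ petals of length 1, and
identify $\pi_1R$ with $F$.  Let $M\subset R$ be the set of midpoints
of the petals.  The universal cover of $R$ is a metric tree $T$.  Fix
a vertex $o\in T$ and let $W$ be the open ball of radius $1/2$ about
it.  The preimage of $R\sm M$ in $T$ is the disjoint union of the
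translates $\gamma W$, for $\gamma\in F$.

The boundary circles of $\Sigma$ bound discs in $K$, so we may fix a
lift of each of them to $\widetilde\Sigma$.  Let $X$ be the space of
continuous $F$-equivariant maps $f\colon\widetilde\Sigma\to T$ that
send these lifts to $o$, with the uniform metric.  For $a\in\sL$ put
\[
U_a=\{f\in X : f(a)\subset W\}.
\]

\begin{lemma}\label{convex}
  The space $X$ is contractible, and each $U_a$ is a contractible open
  subset.
\end{lemma}
\begin{proof}
  Openness follows from compactness of $a$.  There is an equivariant
  map from the preimage of $\bar a\cup\partial\Sigma$ to $T$ that
  sends all the chosen lifts to $o$.  As $F$ acts freely on
  $\widetilde\Sigma$ and $T$ is contractible, it extends to a map
  $f_0\in U_a$.  In the same way $X$ is nonempty.  Moving $f(x)$ at
  constant speed along the geodesic to $f_0(x)$, for all $x$ at once,
  contracts $X$ to $f_0$.  This contraction preserves $U_a$ because
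  $W$ is convex.
\end{proof}

Each $f\in X$ covers a map $\bar f\colon\Sigma\to R$.  Put
$Z_f=\bar f^{-1}(M)$.

\begin{lemma}\label{wall}
  The set $Z_f$ is a wall.
\end{lemma}
\begin{proof}
  Let $N$ be an open neighbourhood of $Z_f$.  We may shrink it so that
  $*\notin\bar f(N)$, and then it misses $\partial\Sigma$.  Choose a
  smooth compact subsurface $Q\subset N$ with $Z_f$ in its interior,
  and cut $\Sigma$ along $\partial Q$.  The map $\bar f$ takes each
  piece into $R\sm\{*\}$ or into $R\sm M$, and the components of these
  two spaces are contractible.  By equivariance, $\bar f$ induces the
  same homomorphism $\pi_1\Sigma\to F$ as the inclusion in $K$, up to
  conjugation.  So the fundamental group of every piece maps trivially
  to $F$.

  Now delete the circles of $\partial Q$ that bound discs in $\Sigma$.
  Since $\Sigma$ is not a sphere, any two of these discs are nested or
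  disjoint, and every circle of $\partial Q$ inside one of them is
  deleted as well.  Each new piece is therefore an old piece with some
  discs attached, and its fundamental group still maps trivially to
  $F$.  The remaining circles, parametrised in any way, form a
  complete system in $N\sm Z_f$.
\end{proof}

\subsection{Proof of Theorem \ref{contractible}}
We apply Theorem \ref{cover} twice, with $I=\sL$ both times.

First consider the open sets $U_a\subset X$, and fix $f\in X$.  If
$f\in U_a$ then $\bar a$ avoids $Z_f$.  Conversely, if a complete
system avoids $Z_f$, then each of its curves has exactly one lift that
$f$ maps into $W$.  Hence
\[
\{a\in\sL : f\in U_a\}\cong\sC^\delta(\Sigma\sm Z_f),
\]
which is contractible by Lemmas \ref{wall} and \ref{cone}.  Theorem
\ref{cover} and Lemma \ref{convex} give
\[
B\sL\xleftarrow{\ \simeq\ }\hocolim_{a\in\sL}U_a
\xrightarrow{\ \simeq\ }X\simeq *.
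\]

Next, for each $p$, consider the open sets
$N_p\sC(\Sigma\sm\bar a)\subset N_p\sC$.  A chain
$d_0\supseteq\dots\supseteq d_p$ belongs to this set exactly when
$a\in\sL(\Sigma\sm d_0)$.  That poset is contractible by Lemma
\ref{cone}, since $d_0$ is a wall.  So
$\hocolim_a N_p\sC(\Sigma\sm\bar a)\to N_p\sC$ is an equivalence,
naturally in $p$.  Passing to diagonals gives the right-hand
equivalence in
\[
B\sL\xleftarrow{\ \simeq\ }\hocolim_{a\in\sL}B\sC(\Sigma\sm\bar a)
\xrightarrow{\ \simeq\ }B\sC .
\]
The left-hand map is an equivalence by Lemma \ref{cone} again, since
$\bar a$ is a wall.  Thus $B\sC\simeq B\sL\simeq *$. \qed

\section{Proof of Theorem \ref{main}}

\subsection{Outline of the proof}
The value of a modular operad on any graph is a product of its values
on corollas, so we may fix $P$ and study
$\Theta\colon\hoMod_!\Hand_0(P)\to\Hand(P)$.

Morphisms of $\Gconn(P)$ preserve the first Betti number $g$.
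Contracting a maximal tree takes any graph to the one-vertex graph
with $g$ loops, and this graph is an object exactly when
$2g+|P|\geq2$.  Each $\sH_0(\tau)$ is connected, so the source of
$\Theta$ has one component for each such $g$.  It maps to the
component of handlebodies of genus $g$.  Hence $\Theta$ is bijective
on $\pi_0$, the solid torus included.

Now fix $K\in\sH(P)$ other than the unmarked solid torus.  The map
$B(\sH(P)\downarrow K)\to B\sH(P)$ is the universal cover of the
component of $K$, and its total space is contractible.  Its pullback
along $\Theta$ is therefore the homotopy fibre of $\Theta$ over $K$.
By the simplicial formula for homotopy colimits, this pullback is
\begin{equation}\label{fibre}
\hocolim_{\tau\in\Gconn(P)}B(\theta_\tau\downarrow K).
\end{equation}
We shall identify each term with a space $E(\tau)$ of curve systems,
and the homotopy colimit of these spaces with $B\sC$.

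\subsection{Dual graphs}
A complete system $d$ has a \textbf{dual graph}
$\Gamma(d)\in\Gconn(P)$, with a vertex for each piece and a half-edge
for each boundary circle of a piece.  The internal edges are the
curves of $d$, and the halves of an edge are the two parametrisations
of the curve.

Let $E(\tau)$ be the space of complete systems $d$ equipped with an
isomorphism $\Gamma(d)\cong\tau$.  If we direct the internal edges of
$\tau$, it becomes a union of components of
$\Emb(\coprod S^1,\Int\Sigma)$, with one circle for each such edge.  A
morphism $\kappa\colon\tau\to\tau'$ induces
$\kappa_*\colon E(\tau)\to E(\tau')$ by forgetting the curves of the
contracted edges.  The smaller system is still complete: each of its
pieces is made by gluing old pieces along a tree, so its fundamental
group is generated by theirs.

\begin{lemma}\label{dual}
  There is an equivalence $\hocolim_\tau E(\tau)\to B\sC$.
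\end{lemma}
\begin{proof}
  Let $\sE_q$ be the category of pairs
  $(\tau,e\colon\Delta^q\to E(\tau))$, in which an arrow
  $(\tau,e)\to(\tau',e')$ is a morphism $\kappa$ with $\kappa_*e=e'$.
  Let $\sC_q$ be the poset of continuous maps $\Delta^q\to\sC$.  The
  two spaces in the statement are the diagonals of $N_p\sE_q$ and
  $N_p\sC_q$.  So it is enough to show that the forgetful functor
  $\sE_q\to\sC_q$ is an equivalence of categories.

  It is surjective on objects, because over $\Delta^q$ the curves of a
  family and their sides can be labelled continuously.  Suppose that
  the family underlying $e$ contains the one underlying $e'$.  Exactly
  one injection from the half-edges of $\tau'$ to those of $\tau$
  matches the parametrised curves and the legs.  The pieces of $e'$
  are planar, so each omitted curve separates the piece in which it
  lies.  The omitted edges therefore form a forest, and the injection
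  comes from a morphism $\tau\to\tau'$.  Hence the functor is fully
  faithful.
\end{proof}

\subsection{The fibre over a fixed graph}

\begin{lemma}\label{orbit}
  The spaces $B(\theta_\tau\downarrow K)$ and $E(\tau)$ are joined by
  a zigzag of equivalences that is natural in $\tau$.
\end{lemma}
\begin{proof}
  For $b=(b_v)\in\sH_0(\tau)$ put $G_b=G(\theta b,K)$.  Let $s_b$ be
  the set of \textbf{seams} on $\partial\theta b$, that is, the
  parametrised boundaries of the discs that have been glued.  For
  $\phi\in G_b$, the pieces of $\phi s_b$ lie in balls in $K$.  None of
  the pieces is a disc, so no curve of $\phi s_b$ bounds a disc in
  $\Sigma$ (consider an innermost one).  Thus we have a map
  \[
  \rho_b\colon G_b\longrightarrow E(\tau),\qquad\phi\longmapsto\phi s_b,
  \]
  and it is a Serre fibration by (D2).

  The map $\rho_b$ is surjective.  Indeed, for $d\in E(\tau)$ the
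  piece at $v$ is planar, with parametrised boundary circles indexed
  by the half-edges at $v$.  So it is diffeomorphic to $\Sigma_{b_v}$,
  compatibly with orientations and parametrisations.  These
  diffeomorphisms assemble to a map $\phi$ with $\phi s_b=d$, and
  $\phi\in G_b$ by (D3).

  The fibres of $\rho_b$ are the orbits of the free action of the
  group $A\subset G(\theta b,\theta b)$ of elements fixing the seams
  pointwise.  By (D3) and uniqueness of collars, $A$ is homotopy
  equivalent to $\prod_v\Diff(\partial b_v,\partial b_v)$.  Hence its
  components are contractible by (D1), and $\pi_0A=\Aut(b)$ by (D3).
  The components of $G_b$ are also contractible by (D1).  The long
  exact sequence of $\rho_b$ now shows that the components of
  $E(\tau)$ are aspherical, and that
  \begin{equation}\label{les}
  \begin{aligned}
  \pi_0E(\tau)&\cong\pi_0G_b/\Aut(b),\\
  \pi_1(E(\tau),\phi s_b)&\cong
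     \{u\in\Aut(b) : [\phi]\circ\theta(u)=[\phi]\}.
  \end{aligned}
  \end{equation}

  Let $\sF(\tau)$ be the groupoid of pairs $(b,\phi)$ with
  $\phi\in G_b$, in which an arrow $(b,\phi)\to(b',\phi')$ is a
  morphism $u\colon b\to b'$ with $[\phi']\circ\theta(u)=[\phi]$.  By
  (D3), passing to isotopy classes is an equivalence of groupoids
  $\sF(\tau)\to(\theta_\tau\downarrow K)$.  Since $\sH_0(\tau)$ is
  connected, the right-hand sides of \eqref{les} are the set of
  isomorphism classes and the automorphism groups of $\sF(\tau)$.

  We define a functor from $\sF(\tau)$ to the fundamental groupoid
  $\Pi E(\tau)$, sending $(b,\phi)$ to $\phi s_b$.  Given an arrow
  $u$, glue representatives of its factors to get
  $\psi\colon\partial\theta b\to\partial\theta b'$ with
  $\psi s_b=s_{b'}$.  Choose a path in $G_b$ from $\phi$ to
  $\phi'\psi$ and apply $\rho_b$.  The homotopy class of the resulting
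  path does not depend on the path chosen, since the components of
  $G_b$ are simply connected.  It does not depend on $\psi$, since any
  two choices are isotopic relative to the seams.  Concatenating paths
  shows that this is a functor.  It induces the bijections
  \eqref{les}, the second being the connecting map of $\rho_b$, so it
  is an equivalence of groupoids.

  A morphism $\kappa$ of graphs sends $(b,\phi)$ to
  $(\kappa_*b,\phi)$ and forgets some seams, and the same $\psi$ and
  the same path serve for $\kappa_*u$ as for $u$.  Therefore the
  equivalences
  \[
  B(\theta_\tau\downarrow K)\longleftarrow B\sF(\tau)
  \longrightarrow B\Pi E(\tau)\longleftarrow E(\tau)
  \]
  are natural in $\tau$.  The last one is the canonical map from a
  singular complex to the nerve of the fundamental groupoid, which is
  an equivalence by asphericity.
\end{proof}

By Lemmas \ref{orbit} and \ref{dual} and Theorem \ref{contractible},
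the homotopy fibre \eqref{fibre} satisfies
\[
\hocolim_\tau B(\theta_\tau\downarrow K)\simeq
\hocolim_\tau E(\tau)\simeq B\sC\simeq *.
\]
So $\Theta$ is a homotopy equivalence over the component of $K$, and
Theorem \ref{main} is proved. \qed

\begin{remark}
  Theorem \ref{contractible} and Lemma \ref{dual} hold for the
  unmarked solid torus too.  The exception in Theorem \ref{main} enters
  only when (D1) is applied to $G_b$.  In that case the components of
  $G_b$ have the homotopy type of $S^1\times S^1$, which the groupoid
  $\sH(\emptyset)$ does not record.
\end{remark}

\end{document}
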